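\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=75pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\pp}{\mathbf{p}}

\begin{document}

\title[Face numbers of Gelfand-Cetlin polytopes]{On the transcendence and growth of face numbers of Gelfand-Cetlin polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gusev, Kiritchenko, and Timorin asked whether the generating function for the number of vertices of Gelfand-Cetlin polytopes with four distinct eigenvalues is algebraic. Using the ladder diagram model of An, Cho, and Kim, we prove that it is not. More generally, the generating function for $i$-dimensional faces with $s\ge2$ distinct eigenvalues is algebraic if and only if $s+i\le3$. We also show that the $d$-dimensional Gelfand-Cetlin polytope of a complete flag variety has $(1.38135\ldots+o(1))^d$ vertices, where the logarithm of the constant is the Mahler measure of $1+z_1+z_2$, and we characterize the partial flag varieties whose polytopes have the same growth.
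\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}\label{sec:intro}

Let $\kk=(k_1,\dots,k_s)$ be a sequence of non-negative integers with sum $n$. Choose real numbers $\lambda_1\ge\dots\ge\lambda_n$ whose distinct values, in decreasing order, have the nonzero entries of $\kk$ as their multiplicities. The \emph{Gelfand-Cetlin polytope} (or \emph{GC-polytope}) $\PP_\lambda$ is the set of real arrays $(x_{p,q})$, indexed by $p,q\ge1$ with $p+q\le n$, such that
\[
x_{p,q+1}\ge x_{p,q}\ge x_{p+1,q},\qquad\text{where } x_{p,n+1-p}:=\lambda_p .
\]
Its dimension is $\sum_{j<l}k_jk_l$, and its combinatorial type depends only on $\kk$. We write $f_i(\kk)$ for the number of its $i$-dimensional faces. The case $\kk=(1^n)=(1,\dots,1)$ corresponds to the complete flag variety.

Gusev, Kiritchenko, and Timorin \cite{GKT} found a recurrence for the vertex numbers $f_0(\kk)$ and solved it for $s\le3$. They ended their paper with two open problems. The second asks for equations satisfied by generating functions of $f$-vectors and of modified $h$-vectors, and An, Cho, and Kim \cite{ACK} answered it for $f$-vectors. Melikhova \cite{Me} computed the face numbers of several special families, and Pegel \cite{Pe} described the faces of general marked order polyhedra.

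The first problem of \cite{GKT} asks whether the generating function of $f_0(\kk)$ is still algebraic for $s=4$. We answer this question, together with its analogue for every $s$ and every face dimension. We then determine how fast $f_0(1^n)$ grows. To our knowledge, neither question has been answered in the literature.

\subsection{Ladder diagrams}
All our proofs take place in the following model from \cite{ACK}.

\begin{definition}
Put $n_j=k_1+\dots+k_j$ for $0\le j\le s$, and call the points $(n_j,n-n_j)$ \emph{terminal}. The \emph{ladder diagram} $\Gamma_\kk$ is the directed graph on the points of $\Z_{\ge0}^2$ lying weakly southwest of a terminal point, with unit edges pointing right and up. A \emph{positive path} is a directed path from the origin to a terminal point. A \emph{face} of $\Gamma_\kk$ is a union of positive paths that contains every terminal point. Its \emph{dimension} is its first Betti number.
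\end{definition}

\begin{theorem}[{\cite[Theorem 1.9]{ACK}}]\label{thm:ACK}
There is a bijection between the nonempty faces of $\PP_\lambda$ and the faces of $\Gamma_\kk$ which preserves inclusion and dimension.
\end{theorem}

We will use the definition in a local form. A subgraph $\gamma$ containing all terminal points is a face if and only if each of its points other than the origin has an incoming edge, and each of its non-terminal points has an outgoing edge. Every face contains the two axes of $\Gamma_\kk$.

Call a point of $\gamma$ a \emph{join} if it has two incoming edges in $\gamma$, and a \emph{fork} if it has two outgoing edges. Counting edges by their heads and by their tails gives
\begin{equation}\label{eq:joins}
\#\{\text{joins}\}=\dim\gamma,\qquad \#\{\text{forks}\}=\dim\gamma+\#\{j\mid k_j>0\}.
\end{equation}
In particular, the vertices of $\PP_\lambda$ correspond to the faces without joins, which we call \emph{trees}.

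\subsection{Generating functions of face numbers}
For $s\ge1$ and $i\ge0$, let
\[
G_{s,i}(y_1,\dots,y_s)=\sum_{\kk\in\Z_{\ge0}^s}f_i(\kk)\,y_1^{k_1}\cdots y_s^{k_s}.
\]
A power series with rational coefficients is \emph{algebraic} if it satisfies a nonzero polynomial equation over $\Q(y_1,\dots,y_s)$. Allowing complex coefficients in the equation gives the same notion. Our first main result is the following.

\begin{theorem}\label{thm:algebraic}
Let $s\ge2$ and $i\ge0$. Then $G_{s,i}$ is algebraic if and only if $s+i\le3$.
\end{theorem}

The series denoted by $G_s$ in \cite{GKT} is $G_{s,0}$. Hence we obtain the answer to \cite[open problem (1)]{GKT}.

\begin{corollary}
The series $G_s$ is not algebraic for any $s\ge4$. In particular, $G_4$ is not algebraic.
\end{corollary}

\subsection{Growth of face numbers}
Let
\[
\sigma=\frac2\pi\int_0^{\pi/3}\log(2\cos\theta)\,d\theta=0.32306\ldots .
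\]
By Jensen's formula, $\sigma$ is the logarithmic Mahler measure of $1+z_1+z_2$. Smyth \cite{Sm} showed that it equals $\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})$.

\begin{theorem}\label{thm:growth}
Let $n\ge2$, $0\le i\le\binom n2$, and $\nu=n+2i$. Then
\[
\log f_i(1^n)=\sigma\binom n2+O\Big(\nu\log\frac{en^2}{\nu}\Big)
\]
with an absolute implied constant. In particular, $\log f_0(1^n)=\sigma\binom n2+O(n\log n)$, and
\[
f_i(1^n)^{1/\binom n2}\longrightarrow e^\sigma=1.38135\ldots\qquad\text{whenever } i=o(n^2).
\]
\end{theorem}

Merging eigenvalues cannot increase the number of vertices. The next theorem says exactly how much merging leaves the leading term unchanged.

\begin{theorem}\label{thm:threshold}
For each $n$, let $\kk^{(n)}$ be a sequence with sum $n$, and let $A_n\subseteq\{0,\dots,n\}$ be its set of partial sums. The following are equivalent as $n\to\infty$.
\begin{enumerate}
\item $\log f_0(\kk^{(n)})=\sigma\binom n2+o(n^2)$.
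\item $\liminf \frac1n\,|A_n\cap[\alpha n,\beta n]|\ge\frac23(\beta-\alpha)$ for all $0\le\alpha<\beta\le1$.
\end{enumerate}
\end{theorem}

For example, $(1,2,1,2,\dots)$ has the same leading term as $(1^n)$, whereas $(2,2,\dots,2)$ has a strictly smaller one.

\begin{remark}
Besides Theorem \ref{thm:ACK}, we take from \cite{GKT} and \cite{ACK} the idea of building a face one layer at a time. The constant $\sigma$ is well known as the maximal entropy of lozenge tilings, see \cite{KOS}. Transfer operators on an exterior algebra are a standard tool for such models \cite{Li}, and the determinant inequality in Lemma \ref{lem:lower} is the classical one of Szeg\H{o} \cite{GS}. The point here is that the branching of a face, which is absent from tiling models, affects only lower order terms. We do not determine the growth rate when $i$ is of order $n^2$, or when condition (2) fails.
\end{remark}

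Section \ref{sec:poles} contains the proof of Theorem \ref{thm:algebraic}. Theorems \ref{thm:growth} and \ref{thm:threshold} are proved in Section \ref{sec:growth}, which can be read independently.

\section{Poles of generating functions}\label{sec:poles}

In this section we fix $k_1,\dots,k_{s-1}$ and sum over $k_s$. The result is a rational function whose leading coefficient at its pole counts certain tableaux. If $G_{s,i}$ were algebraic, then these tableaux would have an algebraic generating function, and we show that they do not.

\subsection{Algebraic power series}

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $F\in\Q[[y_1,\dots,y_s]]$ is algebraic, then so is the coefficient in $F$ of any power of $y_j$.
\item Let $F(x,y)=\sum_{a\ge1}F_a(y)x^a$ be algebraic. Suppose that there are integers $r,c\ge0$ such that $P_a(y)=(1-y)^{ra+c}F_a(y)$ is a polynomial for every $a$. Then $\sum_aP_a(1)z^a$ is algebraic.
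\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take a polynomial equation for $F$ that is not divisible by $y_j$, and set $y_j=0$. This shows that $F|_{y_j=0}$ is algebraic. Now repeat with $(F-F|_{y_j=0})/y_j$.

For (2), the series
\[
(1-y)^cF\big(z(1-y)^r,y\big)=\sum_aP_a(y)z^a
\]
is algebraic over $\Q(y,z)$ and belongs to the domain $\Q[y][[z]]$. Take a polynomial equation for it that is not divisible by $1-y$, and apply the homomorphism $\Q[y][[z]]\to\Q[[z]]$ sending $y$ to $1$.
\end{proof}

We will also use the following standard criterion.

\begin{lemma}[{\cite[Theorem D]{Fl}}]\label{lem:flajolet}
Suppose that $\sum c_az^a\in\Q[[z]]$ is algebraic and that $c_a\sim\kappa\beta^aa^\alpha$ with $\kappa,\beta>0$. Then $\alpha$ is not a negative integer, and $\kappa\,\Gamma(\alpha+1)$ is an algebraic number, where $\Gamma$ is Euler's gamma function.
\end{lemma}

\subsection{Schedules}

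\begin{definition}
Let $\mm=(m_1\le\dots\le m_r)$ be positive integers, put $m=m_r$, and suppose that no value smaller than $m$ is repeated. Place $r$ identical tokens on the columns $m_1,\dots,m_r$. A \emph{move} shifts one token one column to the left. A \emph{schedule} is a sequence of $m_1+\dots+m_r$ moves which brings all tokens to column $0$, and during which none of the columns $1,\dots,m-1$ ever holds two tokens. We denote the number of schedules by $S(\mm)$.
\end{definition}

\begin{lemma}\label{lem:pole}
Fix $s\ge2$, $i\ge0$, and $k_1,\dots,k_{s-1}\ge1$. Put $m=n_{s-1}$, let $\mm$ be the sequence $(n_1,\dots,n_{s-1})$ followed by $i$ further copies of $m$, and let $D$ be the sum of the entries of $\mm$. Then
\[
\sum_{b\ge1}f_i(k_1,\dots,k_{s-1},b)\,y^b=\frac{P(y)}{(1-y)^{D+1}}
\]
for a polynomial $P$ with $P(1)=S(\mm)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $i$-dimensional face of $\Gamma_{(k_1,\dots,k_{s-1},b)}$. At heights $1,\dots,b$, this diagram is a full grid on the columns $0,\dots,m$. Its part above height $b$ does not depend on $b$, up to translation.

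Call a height in $\{1,\dots,b-1\}$ \emph{idle} if $\gamma$ has no horizontal edge there. Each point of $\gamma$ at an idle height has exactly one incoming and one outgoing edge, both vertical. So idle heights can be deleted or inserted freely, with the horizontal axis shortened or lengthened accordingly, and this does not change the dimension. Let $R_u$ be the number of $i$-dimensional faces for $b=u+1$ that have no idle height. A face is determined by its reduction and by its set of non-idle heights. Therefore
\[
f_i(k_1,\dots,k_{s-1},b)=\sum_uR_u\binom{b-1}u,
\qquad
\sum_{b\ge1}f_i(k_1,\dots,k_{s-1},b)\,y^b=\sum_uR_u\frac{y^{u+1}}{(1-y)^{u+1}} .
\]
It remains to show that $R_u=0$ for $u>D$ and that $R_D=S(\mm)$.

Let $\gamma$ be counted by $R_u$. For $1\le p\le m$, let $U_p$ be the set of points of $\gamma$ at positive height in the columns $\ge p$. No edge leaves $U_p$. Let $h_p$ and $v_p$ be the numbers of horizontal and vertical edges of $\gamma$ that enter $U_p$ from outside. Summing in-degree minus out-degree over $U_p$, we get
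\begin{equation}\label{eq:balance}
h_p+v_p=\#\{\text{joins in }U_p\}+\#\{\text{terminal points in }U_p\}-\#\{\text{forks in }U_p\}.
\end{equation}
By \eqref{eq:joins}, it follows that
\[
h_p\le i+\#\{1\le j\le s-1\mid n_j\ge p\}=\#\{j\mid m_j\ge p\}.
\]
The number of horizontal edges of $\gamma$ at positive height is $\sum_ph_p$. Hence $u\le\sum_ph_p\le D$.

Now suppose that $u=D$. Then each of the heights $1,\dots,D$ carries exactly one horizontal edge, and no greater height carries any. Moreover, \eqref{eq:balance} for $p=m$ and $p=1$ shows that
\begin{itemize}
\item all $i$ joins lie in column $m$,
\item all forks lie on the axes, and
\item no vertical edge leaves the horizontal axis except at the origin.
\end{itemize}
Read $\gamma$ from top to bottom, and call a positive column \emph{occupied} between two consecutive heights if it contains the vertical edge of $\gamma$ between them. Just above height $D$, the occupied columns are $n_1,\dots,n_{s-1}$. Just below height $1$, none is occupied.

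Consider the horizontal edge at a given height, from column $p-1$ to column $p$. Its head needs an outgoing edge, so column $p$ is occupied above this height. If $p\ge2$, then its tail is not a fork and needs an incoming edge, so column $p-1$ is empty above this height and occupied below it. Column $p$ stays occupied below this height exactly when the head is a join. This happens $i$ times in all, always with $p=m$. The other columns do not change.

Thus, if column $m$ starts with $i+1$ tokens and each of $n_1,\dots,n_{s-2}$ starts with one, the horizontal edges form a schedule for $\mm$. Conversely, given a schedule, draw its moves at the heights $D,\dots,1$, the vertical edges along the occupied columns (extended up to the terminal points), and the two axes. The result is a face with $i$ joins and no idle height. The two constructions are inverse to each other, so $R_D=S(\mm)$.
\end{proof}

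If $\pp=(p_1<\dots<p_r)$ has distinct positive entries, then a schedule for $\pp$ is a saturated chain of strict partitions, that is, a standard shifted Young tableau. The formula of Schur and Thrall \cite{Th} states that
\begin{equation}\label{eq:schur}
S(\pp)=\frac{(p_1+\dots+p_r)!}{p_1!\cdots p_r!}\prod_{j<l}\frac{p_l-p_j}{p_l+p_j}.
\end{equation}
We also need $S_r(a):=S(a,\dots,a)$, with $r$ equal entries. We estimate it by reduction to a Gaussian integral, in the manner of Regev \cite{Re}.

\begin{lemma}\label{lem:strip}
For fixed $r\ge2$ and $a\to\infty$,
\[
S_r(a)\sim\frac{(ra)!}{a!^{\,r}}\,(4a)^{-\binom r2}\prod_{j=1}^{r-1}j!\,.
\]
Consequently, $S_r(a)\sim\kappa_r\,\pi^{-(r-1)/2}\,r^{ra}\,a^{-(r^2-1)/2}$ for a positive algebraic number $\kappa_r$.
\end{lemma}

\begin{proof}
Number the tokens in the order in which they leave column $a$. A schedule is then one of the $M=(ra)!/a!^{\,r}$ words with $a$ copies of each letter $1,\dots,r$. For a uniformly random word of this kind, let $X_j$ be the number of letters $j$ among the last $\lfloor ra/2\rfloor$ letters. If the word is a schedule, then $X_j$ is the position of token $j$ when $\lfloor ra/2\rfloor$ moves remain.

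Let $0<p_1<\dots<p_r<a$ have sum $\lfloor ra/2\rfloor$. The second part of a schedule with $X=\pp$ is a schedule for $\pp$. The first part, reversed in time and reflected, is a schedule for $(a-p_r,\dots,a-p_1)$. By \eqref{eq:schur}, the number of schedules with $X=\pp$ is therefore
\begin{equation}\label{eq:middle}
M\cdot\Pr(X=\pp)\prod_{j<l}\frac{(p_l-p_j)^2}{(p_l+p_j)(2a-p_l-p_j)} .
\end{equation}

Each $X_j$ is hypergeometric with mean $a/2+O(1)$, and Hoeffding's inequality gives
\[
\Pr(|X_j-\mathbb EX_j|\ge t)\le2e^{-2t^2/a}.
\]
So the words with $|X_j-a/2|>a^{2/3}$ for some $j$ form a fraction of $M$ that decays faster than any power of $a$. For all other words, each denominator in \eqref{eq:middle} is $(1+o(1))a^2$. Put $\Delta(X)=\prod_{j<l}(X_l-X_j)$. Since the distribution of $X$ is symmetric in its coordinates, we obtain, for every fixed $K$,
\[
S_r(a)/M=(1+o(1))\,a^{-2\binom r2}\,\mathbb E[\Delta(X)^2]/r!+O(a^{-K}).
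\]

By the central limit theorem for the multivariate hypergeometric distribution, the vector with entries $(X_j-a/2)/\sqrt{a/4}$ converges in law to the orthogonal projection of a standard Gaussian vector $Z\in\R^r$ onto the hyperplane $\sum z_j=0$. The tail bound implies that all moments converge. The projection does not change $\Delta$, and $\mathbb E[\Delta(Z)^2]=\prod_{j=1}^rj!$ by Mehta's integral. Hence
\[
\mathbb E[\Delta(X)^2]\sim(a/4)^{\binom r2}\prod_{j=1}^rj!\,,
\]
which proves the first formula. The second follows from $M\sim\sqrt r\,(2\pi a)^{-(r-1)/2}r^{ra}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:algebraic}}

\begin{proof}
Suppose first that $s+i\le3$. We have $G_{2,0}=1/(1-y_1-y_2)$, and $G_{3,0}$ is algebraic by \cite[Theorem 1.3]{GKT}. A one-dimensional face of $\Gamma_{(a,b)}$ is the union of the axes with a graph running from the origin to $(a,b)$. This graph consists of a path, then two paths meeting only at their ends, and then another path. The middle part is a parallelogram polyomino. The generating function $B$ of these polyominoes by width and height satisfies the classical equation $B=(y_1+B)(y_2+B)$, cf.\ \cite{Po}. So $G_{2,1}=B/(1-y_1-y_2)^2$ is algebraic.

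Now let $s+i\ge4$, and assume that $G_{s,i}$ is algebraic. Since $G_{s,i}|_{y_s=0}=G_{s-1,i}$, Lemma \ref{lem:closure}(1) allows us to assume that $(s,i)$ is $(4,0)$, $(3,1)$, or $(2,i)$ with $i\ge2$. By the same lemma,
\[
F(x,y)=\sum_{a,b\ge1}f_i(a,1^{s-2},b)\,x^ay^b
\]
is algebraic. Apply Lemma \ref{lem:pole} to $(k_1,\dots,k_{s-1})=(a,1^{s-2})$, and denote the resulting sequence by $\mm_a$. It has length $r=s-1+i$, and the sum of its entries is $ra+\binom{s-1}2+i(s-2)$. So Lemma \ref{lem:closure}(2) shows that $\sum_aS(\mm_a)z^a$ is algebraic. In each case this contradicts Lemma \ref{lem:flajolet}.

\smallskip
\textsl{CASE 1}: $(s,i)=(4,0)$. Here $\mm_a=(a,a+1,a+2)$, and \eqref{eq:schur} gives
\[
S(\mm_a)=\frac{(3a+3)!}{a!\,(a+1)!\,(a+2)!}\cdot\frac{2}{(2a+1)(2a+2)(2a+3)}\sim\frac{27\sqrt3}{8\pi}\,27^aa^{-4}.
\]
The exponent $-4$ is a negative integer.

\smallskip
\textsl{CASE 2}: $(s,i)=(3,1)$. Here $\mm_a=(a,a+1,a+1)$, which is the position after the forced first move from $(a+1,a+1,a+1)$. So $S(\mm_a)=S_3(a+1)$, and the exponent is again $-4$ by Lemma \ref{lem:strip}.

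\smallskip
\textsl{CASE 3}: $s=2$ and $i\ge2$. Here $S(\mm_a)=S_r(a)$ with $r=i+1\ge3$, and the exponent is $\alpha=-(r^2-1)/2$. If $r$ is odd, then $\alpha$ is a negative integer. If $r$ is even, then $\Gamma(\alpha+1)$ is a nonzero rational multiple of $\sqrt\pi$. The number $\kappa\,\Gamma(\alpha+1)$ of Lemma \ref{lem:flajolet} is then a nonzero algebraic multiple of $\pi^{-(r-2)/2}$, which is transcendental because $r\ge4$.
\end{proof}

\section{Transfer operators and growth rates}\label{sec:growth}

In this section we cut a face along the antidiagonals, as in \cite[Section 3]{ACK}. Away from its forks and joins, a face consists of disjoint paths, and these can be counted by linear algebra.

\subsection{Notation}
The \emph{level} $L_\ell$ is the set of points $(x,\ell-x)$ with $0\le x\le\ell$. We identify it with $\{0,\dots,\ell\}$ through the first coordinate. Put $N=\binom{n+2}2$, the number of points on the levels $0,\dots,n$.

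Let $\tau_w:\R^w\to\R^{w+1}$ be the linear map $e_x\mapsto e_x+e_{x+1}$. Thus $\tau_{\ell+1}$ describes one step from $L_\ell$ to $L_{\ell+1}$. We give exterior algebras the orthonormal bases $e_A=\bigwedge_{x\in A}e_x$, with factors in increasing order, and we write $\wedge\tau_w$ for the induced map. Expanding the wedge product gives
\begin{equation}\label{eq:wedge}
(\wedge\tau_{\ell+1})\,e_A=\sum_{A'}e_{A'},
\end{equation}
where $A'$ runs over the subsets of $L_{\ell+1}$ that can be matched with $A$ by disjoint edges. Such a matching preserves order, so it is unique and no signs occur.

Finally, put
\[
\Lambda(\rho)=\int_0^\rho\log\Big(2\cos\frac{\pi u}2\Big)du\qquad(0\le\rho\le1).
\]
This function is strictly concave, and its maximum is $\Lambda(2/3)=\sigma$.

\subsection{Upper bounds}

\begin{lemma}\label{lem:norm}
On elements of degree $j$, the operator norm of $\wedge\tau_w$ is at most $\exp\big((w+1)\Lambda(\frac j{w+1})\big)$. In particular, $\|\wedge\tau_w\|\le e^{\sigma(w+1)}$.
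\end{lemma}

\begin{proof}
The matrix $\tau_w^T\tau_w$ is tridiagonal, with $2$ on the diagonal and $1$ beside it. So the singular values of $\tau_w$ are $2\cos\frac{h\pi}{2(w+1)}$ for $1\le h\le w$. The norm in degree $j$ is the product of the first $j$ of them. Since the integrand of $\Lambda$ is decreasing, the sum of their logarithms is at most $(w+1)\Lambda(\frac j{w+1})$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $\kk$ have sum $n\ge1$, let $0\le i\le\binom n2$, and put $\nu=n+2i$. Then $f_i(\kk)\le(4eN/\nu)^\nu e^{\sigma N}$.
\end{lemma}

\begin{proof}
For an $i$-dimensional face $\gamma$, let $Y$ be the set of its vertical edges that leave a fork or enter a join. By \eqref{eq:joins} we have $|Y|\le\nu$. After the edges in $Y$ are deleted, every point has at most one incoming and at most one outgoing edge. Let $E^+$ be the set of points that have lost all their incoming edges, and let $E^-$ be the set of points that have lost all their outgoing edges. These sets consist of heads and of tails of edges in $Y$, respectively. Since $\nu\le4N$, the number of possible triples $(Y,E^+,E^-)$ is at most
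\[
\sum_{j\le\nu}\binom Nj4^j\le\Big(\frac{4N}\nu\Big)^\nu\sum_j\binom Nj\Big(\frac\nu N\Big)^j\le\Big(\frac{4eN}\nu\Big)^\nu .
\]

Fix a triple, and let $B_\ell$ be the set of points of $\gamma$ on $L_\ell$. The remaining edges match $B_\ell\setminus E^-$ with $B_{\ell+1}\setminus E^+$. Hence $\gamma$ is determined by the sets $B_0,\dots,B_n$.

Define operators $I_\ell$ and $J_\ell$ on the exterior algebra of $\R^{L_\ell}$ as follows. The operator $I_\ell$ sends $e_A$ to $e_{A\setminus E^-}$ if $A\supseteq E^-\cap L_\ell$, and to $0$ otherwise. The operator $J_\ell$ sends $e_A$ to $e_{A\cup(E^+\cap L_\ell)}$ if $A\cap E^+=\emptyset$, and to $0$ otherwise. Both send basis vectors to distinct basis vectors or to $0$, so both have norm at most $1$.

By \eqref{eq:wedge}, the number of faces with the given triple is at most the coefficient of $e_{B_n}$ in
\begin{equation}\label{eq:product}
\big(J_n\,(\wedge\tau_n)\,I_{n-1}\big)\cdots\big(J_1\,(\wedge\tau_1)\,I_0\big)\,e_{\{0\}},
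\end{equation}
where $B_n$ is the set of terminal points. By Lemma \ref{lem:norm}, this coefficient is at most $\prod_{w=1}^ne^{\sigma(w+1)}\le e^{\sigma N}$.
\end{proof}

The bound improves when the face has the wrong density somewhere. For an interval $W\subseteq L_\ell$, we say that a set $B$ is \emph{$\delta$-unbalanced on $W$} if $|B\cap W|$ differs from $\frac23|W|$ by at least $\delta|W|$.

\begin{lemma}\label{lem:window}
For every $\delta\in(0,1)$ there is $c_\delta>0$ with the following property. Let $\kk$ have sum $n$. For each $\ell$ in a subset of $\{0,\dots,n-1\}$, let $W_\ell\subseteq L_\ell$ be an interval with $|W_\ell|\ge2/\delta$. Then the number of trees in $\Gamma_\kk$ that are $\delta$-unbalanced on every $W_\ell$ is at most
\[
\exp\Big(\sigma\binom n2-c_\delta\sum_\ell|W_\ell|+O(n\log n)\Big),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We follow the previous proof with $i=0$. There are $e^{O(n\log n)}$ triples, and $E^-$ is empty because a tree has no joins. For each chosen $\ell$, we may therefore replace $I_\ell$ in \eqref{eq:product} by the orthogonal projection $\Pi_\ell$ onto the span of those $e_A$ for which $A$ is $\delta$-unbalanced on $W_\ell$.

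Let $w=|W_\ell|$, and let $w'$ and $w''$ be the numbers of points of $L_\ell$ on the two sides of $W_\ell$. Then
\[
\tau_{\ell+1}=\Sigma\circ(\tau_{w'}\oplus\tau_w\oplus\tau_{w''}),
\]
where $\Sigma$ identifies two disjoint pairs of basis vectors. Two singular values of $\Sigma$ equal $\sqrt2$ and the others are at most $1$, so $\|\wedge\Sigma\|=2$.

On exterior algebras, the direct sum acts as a tensor product and preserves the degree $j$ in the middle factor. If $|j-\frac23w|\ge\delta w\ge2$, then $|\frac j{w+1}-\frac23|\ge\delta/3$. Put
\[
c_\delta=\min\{\sigma-\Lambda(\rho)\mid 0\le\rho\le1,\ |\rho-\tfrac23|\ge\delta/3\}>0.
\]
Lemma \ref{lem:norm} gives $\|(\wedge\tau_{\ell+1})\Pi_\ell\|\le2e^{\sigma(\ell+4)-c_\delta w}$. Multiplying the bounds for all levels proves the claim.
\end{proof}

\subsection{A lower bound and the proof of Theorem \ref{thm:growth}}

\begin{lemma}\label{lem:lower}
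We have $f_0(1^n)\ge\binom N{n+1}^{-1}e^{\sigma\binom{n+1}2}$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of all $N$ points of $\Gamma_{(1^n)}$, and let $\Omega'$ be the set of its $\binom{n+1}2$ non-terminal points. Let $Z$ be the number of injections $\phi:\Omega'\to\Omega$ such that
\[
\phi(v)-v\in\{(0,0),(1,0),(0,1)\}\qquad\text{for all }v\in\Omega'.
\]

We first compare $Z$ with the number of trees. Given $\phi$, take the terminal points and the edges $v\to\phi(v)$ with $\phi(v)\ne v$. By injectivity, no point has two incoming edges, and every non-terminal point with an incoming edge has an outgoing edge. So we obtain $n+1$ disjoint paths, possibly of length zero, which end at the terminal points. Their starting points form the set $E=\Omega\setminus\phi(\Omega')$.

As long as the graph has a point other than the origin with no incoming edge, add an incoming edge at this point, together with its tail. No join is created, and the process ends with a tree. We recover the paths, and hence $\phi$, from this tree and $E$ by walking back from each terminal point until we meet $E$. Thus
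\[
Z\le\binom N{n+1}f_0(1^n).
\]

Next we bound $Z$ from below. Let $H$ be the $\Omega'\times\Omega$ matrix whose $(v,v')$ entry is $1$ if $v'-v\in\{(0,0),(1,0),(0,1)\}$ and $0$ otherwise. Then $Z$ is the sum of the permanents of the maximal square submatrices $H_C$ of $H$. By the Cauchy--Binet formula,
\[
Z\ge\sum_C|\det H_C|\ge\Big(\sum_C(\det H_C)^2\Big)^{1/2}=\det(HH^T)^{1/2}.
\]
Put $\omega=|1+z_1+z_2|^2$ on the torus $|z_1|=|z_2|=1$, equipped with its invariant probability measure. Then $HH^T$ has entries $\int z^{v-v'}\omega$, and $\int\log\omega=2\sigma$.

Let $\xi$ be a unit eigenvector of $HH^T$ with eigenvalue $\mu$, and put $p_\xi=\sum_v\xi_vz^v$. We have $\int|p_\xi|^2=1$ and $\int|p_\xi|^2\omega=\mu$. So Jensen's inequality gives
\[
\log\mu\ge\int|p_\xi|^2\log\omega .
\]
As $\xi$ runs over an orthonormal eigenbasis, $\sum_\xi|p_\xi(z)|^2=|\Omega'|$ at every point of the torus. Summing the inequalities, we obtain $\log\det(HH^T)\ge2\sigma|\Omega'|$. Hence $Z\ge e^{\sigma|\Omega'|}$.
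\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The upper bound follows from Lemma \ref{lem:upper}, since $N=\binom n2+O(n)$ and $n\le\nu\le n^2$.

For the lower bound, note that a tree contained in a face $\gamma$ is determined by a choice of one incoming edge at each join of $\gamma$. By Theorem \ref{thm:ACK}, an $i$-dimensional face of $\PP_\lambda$ therefore has at most $2^i$ vertices. Every vertex lies in some $i$-dimensional face, so $f_i(1^n)\ge2^{-i}f_0(1^n)$. Lemma \ref{lem:lower} now gives
\[
\log f_i(1^n)\ge\sigma\binom n2-O(n\log n+i).
\]
The function $\nu\log(en^2/\nu)$ is increasing for $n\le\nu\le n^2$ and is at least $\nu$ there. So it is at least $\max(n\log n,i)$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
For $A\subseteq L_\ell$, let $V(\ell,A)$ be the number of graphs without joins that are unions of directed paths from the origin, one to each point of $A$. Thus $f_0(\kk^{(n)})=V(n,A_n)$. For $A\subseteq A'\subseteq L_\ell$ we have
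\begin{equation}\label{eq:monotone}
V(\ell,A)\le V(\ell,A')\le2^{\ell\,|A'\setminus A|}\,V(\ell,A).
\end{equation}
Indeed, a graph for $A$ extends to a graph for $A'$ by walking back from each new point until the graph is met. Conversely, a graph for $A'$ is determined by its restriction to $A$ and one path for each new point.

\begin{proof}
Suppose that (2) fails. Then there are $\alpha<\beta$ and $\delta>0$ such that
\[
|A_n\cap[\alpha n,\beta n]|\le(\tfrac23-2\delta)(\beta-\alpha)n
\]
for infinitely many $n$. Choose $\varepsilon>0$ with $(\frac23-2\delta)(\beta-\alpha)<(\frac23-\delta)(\beta-\alpha-\varepsilon)$. For $(1-\varepsilon)n\le\ell<n$, let $W_\ell$ be the set of integers in $[\alpha n,(\beta-\varepsilon)n]$, regarded as a subset of $L_\ell$.

In a tree, distinct points of $W_\ell$ lead to distinct terminal points, and these lie in $[\alpha n,\beta n]$. So when $n$ is large, every tree is $\delta$-unbalanced on every $W_\ell$. Since $\sum_\ell|W_\ell|$ is of order $n^2$, Lemma \ref{lem:window} shows that (1) fails.

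Now suppose that (2) holds. By \eqref{eq:monotone} we have $f_0(\kk^{(n)})\le f_0(1^n)$, so in view of Theorem \ref{thm:growth} we need only a lower bound. Fix a small $\varepsilon>0$ and let $n$ be large. Put $w=\lceil\varepsilon n\rceil$, and call the intervals $K_j=\{jw,\dots,(j+1)w-1\}$ \emph{windows}. A subset of $L_\ell$ is \emph{good} if it has at most $(\frac23+\varepsilon)w$ points in each window contained in $L_\ell$.

Consider the $w$ levels with $n-3w<\ell\le n-2w$. If a tree of $\Gamma_{(1^n)}$ meets none of them in a good set, then it is $\varepsilon$-unbalanced on some window in each of them. There are at most $(1+1/\varepsilon)^w$ choices of these windows. By Lemma \ref{lem:window} and Theorem \ref{thm:growth}, the number of such trees is $o(f_0(1^n))$.

Hence there are a level $\ell$ in this range and a good set $A'\subseteq L_\ell$ such that at least $f_0(1^n)/(n2^{n+1})$ trees meet $L_\ell$ in $A'$. There are at most $6nw$ edges between the levels $\ell$ and $n$. Therefore
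\[
V(\ell,A')\ge f_0(1^n)\,e^{-O(\varepsilon n^2)},
\]
where the implied constants, here and below, are absolute.

By (2), every window contained in $L_n$ has at least $(\frac23-\varepsilon)w$ points of $A_n$. Delete from $A'$ the points that lie in no window contained in $L_\ell$. Then delete at most $2\varepsilon w+1$ points from each window, so that the remaining set $A''$ satisfies
\[
|A''\cap K_j|\le|A_n\cap K_{j+1}|\qquad\text{for all }j.
\]
In total $O(\varepsilon n)$ points are deleted. So \eqref{eq:monotone} gives $V(\ell,A'')\ge f_0(1^n)e^{-O(\varepsilon n^2)}$.

Choose an increasing injection $a\mapsto\bar a$ from $A''$ to $A_n$ that maps $A''\cap K_j$ into $K_{j+1}$ for each $j$. Then $0<\bar a-a<2w\le n-\ell$. For $a\in A''$, consider the path whose position on level $\ell+t$ is $\min(a+t,\bar a)$. These paths are pairwise disjoint and lead from $A''$ to a subset of $A_n$. Appending them to the graphs counted by $V(\ell,A'')$, and using \eqref{eq:monotone} once more, we get
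\[
f_0(\kk^{(n)})=V(n,A_n)\ge V(\ell,A'')\ge f_0(1^n)\,e^{-O(\varepsilon n^2)}.
\]
Since $\varepsilon$ was arbitrary, (1) follows.
\end{proof}

\begin{thebibliography}{GKT}

\bibitem[ACK]{ACK} B. H. An, Y. Cho, and J. S. Kim, \emph{On the $f$-vectors of Gelfand-Cetlin polytopes}, European J. Combin. \textbf{67} (2018), 61--77. Numbering as in arXiv:1606.05957v1.

\bibitem[Fl]{Fl} P. Flajolet, \emph{Analytic models and ambiguity of context-free languages}, Theoret. Comput. Sci. \textbf{49} (1987), 283--309.

\bibitem[GS]{GS} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}, University of California Press, 1958.

\bibitem[GKT]{GKT} P. Gusev, V. Kiritchenko, and V. Timorin, \emph{Counting vertices in Gelfand--Zetlin polytopes}, J. Combin. Theory Ser. A \textbf{120} (2013), 960--969. Numbering as in arXiv:1205.6336.

\bibitem[KOS]{KOS} R. Kenyon, A. Okounkov, and S. Sheffield, \emph{Dimers and amoebae}, Ann. of Math. \textbf{163} (2006), 1019--1056.

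\bibitem[Li]{Li} E. H. Lieb, \emph{Solution of the dimer problem by the transfer matrix method}, J. Math. Phys. \textbf{8} (1967), 2339--2341.

\bibitem[Me]{Me} E. V. Melikhova, \emph{On the number of faces of Gelfand-Zetlin polytopes}, arXiv:1705.07074.

\bibitem[Pe]{Pe} C. Pegel, \emph{The face structure and geometry of marked order polyhedra}, Order \textbf{35} (2018), 467--488.

\bibitem[Po]{Po} G. P\'olya, \emph{On the number of certain lattice polygons}, J. Combin. Theory \textbf{6} (1969), 102--105.

\bibitem[Re]{Re} A. Regev, \emph{Asymptotic values for degrees associated with strips of Young diagrams}, Adv. Math. \textbf{41} (1981), 115--136.

\bibitem[Sm]{Sm} C. J. Smyth, \emph{On measures of polynomials in several variables}, Bull. Austral. Math. Soc. \textbf{23} (1981), 49--63.

\bibitem[Th]{Th} R. M. Thrall, \emph{A combinatorial problem}, Michigan Math. J. \textbf{1} (1952), 81--88.

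\end{thebibliography}

\end{document}
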